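\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem*{assumption}{Assumptions}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{On the existence and non-existence of Markovian randomized equilibria
in wars of attrition driven by Hunt processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

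\begin{document}
\maketitle

\begin{abstract}
Wars of attrition driven by a linear diffusion are known to have Markov-perfect equilibria in randomized stopping times. We prove this for any number of players and for elliptic diffusions in any dimension, as well as for symmetric jump processes with absolutely continuous resolvent, with no additional condition on the payoffs. The general theorem covers Hunt processes that have a reference measure and satisfy a form of Hunt's hypothesis. If at some state exactly one player is indifferent between stopping first and being preceded, we also require time reversal to be non-singular. Three counterexamples show that none of these three conditions can be dropped. In particular, existence fails for general Feller processes.
\end{abstract}

\noindent{\small\textit{2020 MSC:} Primary 91A55; secondary 60G40, 60J45, 60J57, 91A15\\
\textit{key words:} Dynkin games, war of attrition, Hunt processes, multiplicative functionals, Markov-perfect equilibria.}

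\section{Introduction}
The purpose of this paper is to find out how far the existence theory for Markovian equilibria in the war of attrition extends beyond linear diffusions.

\subsection{Stopping games and the war of attrition}
For a single decision maker, the existence of a Markovian optimal stopping rule has nothing to do with the dimension of the state space. One would like the same to be true for stopping games. We study the war of attrition, in which player $i$ receives $g_i(X)$ if she ends the game and $f_i(X)\ge g_i(X)$ if somebody else does.

Two-player games of this kind have Nash equilibria in great generality \cite{HZ}, but the strategies depend on the path and need not be subgame perfect. Markovian equilibria in pure strategies have been obtained under additional conditions on the payoffs, such as the supermartingale property of the discounted process $f_i(X)$, see \cite{BF,CL,Nagai}. Without such conditions they may fail to exist, already for a linear diffusion \cite{DGM26}.

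\subsection{Markovian randomized stopping times}
Following D\'ecamps, Gensbittel and Mariotti \cite{DGM22}, we call a randomized stopping time Markovian if its conditional survival function is a multiplicative functional of $X$. For a linear diffusion they show that such a functional has the form
\begin{equation}\label{eq:linear}
 \one_{\{t<\tau^D\}}\exp\Big(-\int_D l^y_t\,\lambda(dy)\Big),
\end{equation}
with the exit time $\tau^D$ from an open set $D$, local times $l^y$ and a Radon measure $\lambda$ on $D$.

Christensen and Schultz \cite{CS} proved that the two-player game has a Markov-perfect equilibrium in this class when the boundaries are absorbing or natural. Their proof solves restricted games and passes to a limit. For natural boundaries, the theorem was obtained independently in \cite{DGM26} from the Eilenberg--Montgomery theorem, and that paper also contains a version for more than two players. These are the most general existence results known to us. Related work treats discrete time \cite{CLN}, zero-sum games for linear diffusions \cite{ChL}, and explicit equilibria of symmetric preemption games in several dimensions \cite{CO}.

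Both \cite{CS} and \cite{DGM26} rely on \eqref{eq:linear} and on the continuity of local times, which turn convergence of the measures $\lambda$ into almost sure convergence of stopping times. Nothing comparable holds in higher dimensions. Hitting times of many small balls can converge to stopping at a finite rate, and they do so only weakly \cite{BDM,BN}. If the balls of two players lie close together, their stopping times can become dependent, or equal, in the limit, although they were randomized independently.

\subsection{Main contributions and structure of the paper}
Theorem \ref{thm:main} gives Markov-perfect equilibria for $N$ players and a large class of Hunt processes. By Corollary \ref{cor:main}, it covers the linear diffusions of \cite{CS,DGM26}, elliptic diffusions in $\R^d$ and symmetric jump processes, all under the same assumptions on the payoffs. It is natural to hope that the result holds for every Feller process. Theorem \ref{thm:counter} shows that it does not, and that each of our three conditions is needed.

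The results are stated in Section \ref{sec:setup}. The overall plan of solving restricted games and taking a limit is that of \cite{CS}, but we restrict the stopping rates instead of the stopping locations. Section \ref{sec:comp} provides the compactness, and Section \ref{sec:bounded} solves the restricted games. The central step is in Section \ref{sec:limit}. There we show that the players' incentives keep their stopping times apart, and that this makes them conditionally independent in the limit. Where only one of two players has such an incentive, time reversal supplies the missing estimate. The counterexamples are in Section \ref{sec:counter}.

\section{Setup and main results}\label{sec:setup}
Let $X$ be a conservative Hunt process on a locally compact separable metric space $\X$, with Borel transition function $(P_t)$ and resolvent $(U^\beta)$. It is realized on the space $\Omega$ of c\`adl\`ag paths, with shifts $\theta_t$, natural filtration $(\f^0_t)$ and usual augmentation $(\f_t)$. We use the terminology of \cite{BG}. In particular, $x$ is \emph{regular} for $B$ if $T_B:=\inf\{t>0:X_t\in B\}$ vanishes $\PR_x$-a.s. A set is \emph{polar} if it is a.s.\ never hit, and \emph{semipolar} if it is covered by countably many nearly Borel sets without regular points.

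There are $N\ge2$ players. They hold random variables $E_1,\dots,E_N\sim\operatorname{Exp}(1)$, independent of each other and of $X$. A \emph{randomized stopping time} of player $i$ is a measurable function of $(\omega,E_i)$ that is a stopping time for each value of $E_i$. In the proofs we use the same term for other sources of randomness independent of $X$.

\begin{definition}[Markovian randomized stopping time, \cite{DGM22}]
A \emph{multiplicative functional} is an adapted, right-continuous, non-increasing process $M$ with values in $[0,1]$ such that $M_{T+t}=M_T\cdot(M_t\circ\theta_T)$ a.s.\ on $\{T<\infty\}$ for all stopping times $T$ and all $t\ge0$. The \emph{Markovian randomized stopping time} of player $i$ generated by $M$ is $\tau^M:=\inf\{t\ge0:M_t\le e^{-E_i}\}$.
\end{definition}

Thus $\PR_x(\tau^M>t\mid X)=M_t$. We write $M_{s,t}:=M_{t-s}\circ\theta_s$. Since $M_0=M_0^2$, the zero-one law shows that $M_0$ is $\PR_x$-a.s.\ equal to $0$ or $\PR_x$-a.s.\ equal to $1$. The set $\Sigma(M):=\{x:\PR_x(M_0=0)=1\}$ consists of the states from which $\tau^M$ \emph{stops at once}.

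Given $f_i,g_i:\X\to\R$ and $r_i\ge0$, put
\[
 F^i_t:=e^{-r_it}f_i(X_t),\quad G^i_t:=e^{-r_it}g_i(X_t),\quad \Delta^i:=F^i-G^i,\quad
 K:=\sum_i\Big(\sup_t|F^i_t|+\sup_t|G^i_t|\Big).
\]
The payoff of player $i$ is
\[
 J^i(x,\tau_1,\dots,\tau_N):=\Ex_x\Big[\Gamma^i\big(\tau_i,\min_{j\ne i}\tau_j\big)\Big],\qquad
 \Gamma^i(t,s):=G^i_t\one_{\{t\le s\}}+F^i_s\one_{\{s<t\}} .
\]

\begin{definition}[equilibrium]
A profile of Markovian randomized stopping times is a \emph{Markov-perfect equilibrium} if there is no $x\in\X$ at which some player $i$ can increase $J^i$ by switching to an arbitrary randomized stopping time.
\end{definition}

We set
\[
 Z_i:=\{f_i=g_i\},\qquad Z:=\bigcup_{i\ne j}(Z_i\cap Z_j),\qquad \zeta:=T_Z .
\]

\begin{assumption}\;
\begin{itemize}
\item[(A)] $f_i$ and $g_i$ are continuous and $g_i\le f_i$.
\item[(B)] $\Ex_xK<\infty$ for all $x$. As $t\to\infty$, $F^i_t$ and $G^i_t$ converge a.s.\ to a common limit $F^i_\infty=G^i_\infty$.
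\item[(L)] There is a $\sigma$-finite measure $m$ such that $m(B)=0$ if and only if $U^1\one_B\equiv0$.
\item[(H)] Semipolar sets are polar. For every bounded $1$-excessive function $u$, every initial law and every predictable time $T$, the path of $u(X)$ is a.s.\ continuous at $T$ on $\{0<T<\zeta\}$.
\item[(S)] No state belongs to exactly one of the sets $Z_1,\dots,Z_N$.
\item[(R)] For each $t>0$, the law of $(X_{(t-s)-})_{s\le t}$ under $\PR_m(\,\cdot\cap\{t<\zeta\})$ is absolutely continuous with respect to the law of $(X_s)_{s\le t}$ under $\PR_m$. Here $X_{0-}:=X_0$.
\end{itemize}
\end{assumption}

\begin{remark}
The assumptions of \cite{CS} and \cite{DGM26} imply (A) and (B). Condition (L) is Meyer's hypothesis of a reference measure. It holds as soon as all $U^1(x,\cdot)$ are absolutely continuous with respect to one $\sigma$-finite measure. Condition (H) combines Hunt's hypothesis with the regularity of excessive functions. Only one of (S) and (R) will be needed, and (S) holds for instance if $g_i<f_i$ for all $i$.
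\end{remark}

\begin{theorem}\label{thm:main}
Assume (A), (B), (L), (H) and at least one of (S) and (R). Then a Markov-perfect equilibrium exists. Its functionals $M^i$ can be chosen a.s.\ continuous on $[0,\zeta)$, except for a possible jump to $0$ at a time $t$ with $X_t\in\Sigma(M^i)$.
\end{theorem}

So each player combines a stopping region with continuous randomization, as in \eqref{eq:linear}.

\begin{corollary}\label{cor:main}
Under (A) and (B), a Markov-perfect equilibrium exists in each of the following cases.
\begin{enumerate}[(i)]
\item $X$ is a regular linear diffusion whose absorbing endpoints, if any, lie in $Z$.
\item $X$ is a non-exploding diffusion $dX=b(X)\,dt+\sigma(X)\,dW$ on an open subset of $\R^d$, where $b$ is Borel and locally bounded and $\sigma\sigma^\top$ is locally Lipschitz and positive definite.
\item $X$ is associated with a regular symmetric Dirichlet form on $L^2(m)$, and $U^1(x,\cdot)\ll m$ for all $x$.
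\item (S) holds, and $X$ is as in (iii) but with a non-symmetric Dirichlet form.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:counter}
There are games that satisfy (A) and (B) and have no Markov-perfect equilibrium, of each of the following kinds.
\begin{enumerate}[(a)]
\item (H) and (S) hold, $N=2$, and $X$ is a Feller process on a compact space.
\item (L) and (H) hold, $N=2$, and $X$ is a Feller process on a countable compact space.
\item (L) and (S) hold, $N=3$, and $\X$ is countable.
\end{enumerate}
\end{theorem}

\section{Compactness of Markovian randomized times}\label{sec:comp}
In Sections \ref{sec:comp}--\ref{sec:limit} we assume (A), (B) and (L). We first normalize $m$. Choose $\alpha>\max_ir_i$ and a probability measure $m_0$ equivalent to $m$ with $\Ex_{m_0}K<\infty$. The measure $\alpha m_0U^\alpha$ is again equivalent to $m$. Indeed, if $U^\alpha\one_B=0$ $m$-a.e., then $U^\alpha\one_B=\lim_{\beta\to\infty}\beta U^{\alpha+\beta}U^\alpha\one_B=0$ everywhere, and the converse is clear. We take this measure as $m$ from now on. Then
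\begin{equation}\label{eq:shift}
 \Ex_mK<\infty\quad\text{and}\quad \Ex_m[H\circ\theta_s]\le e^{\alpha s}\,\Ex_mH\quad\text{for all }H\ge0 .
\end{equation}
We will repeatedly use the following consequence of (L):
\begin{equation}\label{eq:L}
 \text{if $m(B)=0$ and $x\in\X$, then $\PR_x(X_s\in B)=0$ for a.e.\ $s>0$.}
\end{equation}

\subsection{Limits of rate functionals}
\begin{definition}
A \emph{rate functional} is $M_t=\exp(-\int_0^t\lambda(X_s)\,ds)$ with a bounded Borel function $\lambda\ge0$. We call a multiplicative functional \emph{exact} if, $\PR_x$-a.s.\ for all $x$,
\begin{enumerate}[(i)]
\item $M_t=M_sM_{s,t}$ for all $0\le s\le t$, and
\item $\lim_{s\downarrow0}M_{s,t}=M_t$ for all but countably many $t>0$.
\end{enumerate}
We write $M^n\rightharpoonup M$ if $M^n_t\to M_t$ weakly in $L^2(\PR_m)$ for every $t>0$.
\end{definition}

The functionals $\one_{\{t<T_B\}}$ are exact, and so are products of exact functionals. For exact $M$, the restarted times $\tau^M(s):=\inf\{t\ge s:M_{s,t}\le e^{-E_i}\}$ satisfy
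\begin{equation}\label{eq:restart}
 \tau^M(s)\ge\tau^M\quad\text{and}\quad\tau^M(s)\to\tau^M\quad\text{a.s.\ as }s\downarrow0 .
\end{equation}

For Brownian motion, compactness results of the following type go back to \cite{BDM}. The construction in Step 4 follows the idea of Walsh's perfection procedure \cite{Walsh}.

\begin{proposition}\label{prop:comp}
Every sequence of rate functionals has a subsequence with $M^n\rightharpoonup M$ for an exact multiplicative functional $M$. If $0<s<t$ and the uniformly bounded $\f^0_s$-measurable variables $H_n$ converge weakly to $H$, then along this subsequence
\begin{equation}\label{eq:prod}
 H_nM^n_{s,t}\to HM_{s,t}\quad\text{weakly in }L^2(\PR_m).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: two estimates.} For $0<u<t$ we have $M^n_t-M^n_{t+s}\le(M^n_{t-u}-M^n_{t-u+s})\circ\theta_u$. Apply \eqref{eq:shift}, average over $u$, and use $\int_0^t(M^n_v-M^n_{v+s})\,dv\le s$. This gives
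\begin{equation}\label{eq:lip}
 \Ex_m[M^n_t-M^n_{t+s}]\le e^{\alpha t}s/t .
\end{equation}
Both $M^n_t$ and $M^n_t\circ\theta_s$ dominate $M^n_{t+s}$. Hence \eqref{eq:shift} and \eqref{eq:lip} yield
\begin{equation}\label{eq:lip2}
 \Ex_m|M^n_t\circ\theta_s-M^n_t|\le e^{\alpha s}-1+2e^{\alpha t}s/t .
\end{equation}
By a diagonal argument and \eqref{eq:lip}, along a subsequence $M^n_t$ converges weakly for every $t>0$. The limit $W_t$ can be taken $\f^0_t$-measurable, and $t\mapsto W_t$ is continuous in $L^1(\PR_m)$.

\emph{Step 2: for bounded $\f^0_\infty$-measurable $H'$, the functions $\varphi_n(x):=\Ex_x[H'M^n_t]$ converge in $L^1(m)$ to $\varphi(x):=\Ex_x[H'W_t]$.} They converge weakly, so it suffices to prove relative compactness. We have $\Ex_m|H'\circ\theta_s-H'|\to0$ as $s\downarrow0$. This is clear for continuous cylinder functions, and it extends by density and \eqref{eq:shift}. Together with \eqref{eq:lip2} it shows that $P_s\varphi_n-\varphi_n\to0$ in $L^1(m)$, uniformly in $n$. Hence also $\beta U^\beta\varphi_n-\varphi_n\to0$ in $L^1(m)$ as $\beta\to\infty$, uniformly in $n$. By (L), the operator $U^\beta$ maps weak$^*$ convergent sequences in $L^\infty(m)$ to boundedly and pointwise convergent ones. So $(\beta U^\beta\varphi_n)_n$ is relatively compact in $L^1(m)$ for each $\beta$, and $(\varphi_n)$ is totally bounded.

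\emph{Step 3: products.} Let $H''$ be bounded and $\f^0_s$-measurable, and use Step 2 at time $t-s$. By the Markov property and \eqref{eq:shift},
\[
 \Ex_m[H''(H'\circ\theta_s)H_nM^n_{s,t}]=\Ex_m[H''H_n\varphi_n(X_s)]\to\Ex_m[H''H\varphi(X_s)].
\]
The variables $H''(H'\circ\theta_s)$ span a dense subspace of $L^2(\PR_m)$. This proves \eqref{eq:prod} with $W$ in place of $M$. In particular, $W_t=W_s\cdot(W_{t-s}\circ\theta_s)$ $\PR_m$-a.s.

\emph{Step 4: a version for all starting points.} By Mazur's lemma there are convex combinations $\bar M^k$ of the $M^n$ with $\bar M^k_t\to W_t$ $\PR_m$-a.s.\ for all rational $t>0$. Define $Y_t:=\limsup_k\bar M^k_t$ on all of $\Omega$. Then $Y_t=W_t$ $\PR_m$-a.s.\ for every $t>0$, by monotonicity and $L^1$-continuity. On every path, $Y_{s,t}:=Y_{t-s}\circ\theta_s$ is non-decreasing in $s$ and non-increasing in $t$. Set
\[
 Y^+_t:=\lim_{s\downarrow0}Y_{s,t}\quad(t>0),\qquad M_t:=\lim_{u\downarrow t}Y^+_u\quad(t\ge0).
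\]
The process $M$ is adapted, right-continuous and non-increasing.

Fix $x$. By Step 3, \eqref{eq:L} and Fubini's theorem, $\PR_x$-a.s.\ we have $Y_{b,u}=Y_{b,a}Y_{a,u}$ for Lebesgue-a.e.\ $b<a<u$. Fix such a path. Letting $b\downarrow0$ outside a null set gives $Y^+_u=Y^+_aY_{a,u}$ for a.e.\ $u$ and a.e.\ $a<u$. For such a $u$ and any $s\in[0,u)$, letting $a\downarrow s$ gives $Y^+_u=M_s\cdot(Y^+_{u-s}\circ\theta_s)$. Finally, $u\downarrow t$ gives $M_t=M_sM_{s,t}$ for all $s\le t$. Moreover, $M_t\le M_{s,t}\le Y_{2s,t}\to Y^+_t$ as $s\downarrow0$, and $Y^+_t=M_t$ for all but countably many $t$. So $M$ is exact.

It remains to identify $M$ with $W$. We have $Y^+_t\ge Y_t$ and $\Ex_mY^+_t\le\lim_{s\downarrow0}e^{\alpha s}\Ex_mW_{t-s}=\Ex_mW_t$. Hence $Y^+_t=W_t$, and then $M_t=W_t$, $\PR_m$-a.s.
\end{proof}

\subsection{Jumps of the limit}
A limit of rate functionals could stop at a single instant with a probability strictly between $0$ and $1$. Condition (H) excludes this.

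\begin{proposition}\label{prop:jumps}
Assume (H) and let $M$ be as in Proposition \ref{prop:comp}. Almost surely, at every $t\in(0,\zeta)$ with $M_{t-}>M_t$ we have $X_t\in\Sigma(M)$ and $M_t=0$.
\end{proposition}

\begin{proof}
A jump of $M$ after time $s$ is a jump of $M_{s,\cdot}$, so by \eqref{eq:L} it suffices to work under $\PR_m$. The jumps of $M$ are exhausted by countably many stopping times $T$, each predictable or totally inaccessible. On $\{X_T\in\Sigma(M)\}$ we have $M_T=M_T\cdot(M_0\circ\theta_T)=0$. It remains to show that $M_{T-}=M_T$ a.s.\ on
\[
 B:=\{0<T<\zeta,\ X_T\notin\Sigma(M)\}.
\]
Let $u_\beta(x):=\Ex_x\exp(-\beta\tau^M)$, and define $u^n_\beta$ from $M^n$ in the same way. These functions are $\beta$-excessive by \eqref{eq:restart}. Moreover, $u^n_\beta\to u_\beta$ weakly in $L^2(m)$, we have $\Sigma(M)=\{u_1=1\}$, and $u_\beta\downarrow\one_{\Sigma(M)}$ as $\beta\to\infty$.

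Let $T$ be predictable. The process
\[
 \Ex_m\Big[\int_0^\infty e^{-s}M_s\,ds\,\Big|\,\f_t\Big]=\int_0^te^{-s}M_s\,ds+e^{-t}M_t\big(1-u_1(X_t)\big)
\]
is a c\`adl\`ag martingale. The filtration of a Hunt process is quasi-left-continuous \cite[Section IV.4]{BG}, so this martingale does not jump at $T$. By (H), neither does $u_1(X)$ on $B$. Thus $(M_{T-}-M_T)(1-u_1(X_T))=0$ on $B$, as required.

Now let $T$ be totally inaccessible, and put $\nu:=\PR_m(B,X_T\in\cdot\,)$. By (H), $\nu$ does not charge semipolar sets. We claim that
\begin{equation}\label{eq:nu}
 \int u^n_\beta\,d\nu\to\int u_\beta\,d\nu .
\end{equation}
Let $w$ be a weak limit point of $(u^n_\beta)_n$ in $L^2(m+\nu)$. Then $w=u_\beta$ $m$-a.e., and suitable convex combinations $w_k$ of the $u^n_\beta$ converge to $w$ $(m+\nu)$-a.e. By Doob's convergence theorem \cite[Section II.3]{BG}, a decreasing limit of $\beta$-excessive functions agrees with a $\beta$-excessive function off a semipolar set. The same therefore holds for $\liminf_kw_k=\sup_k\inf_{l\ge k}w_l$. The resulting $\beta$-excessive function equals $u_\beta$ $m$-a.e., and hence everywhere by (L). So $w=u_\beta$ $\nu$-a.e., which proves \eqref{eq:nu}.

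Extend all functionals by $1$ to negative times. By monotonicity and weak convergence,
\[
 \Ex_m[\one_B(M_{T-}-M_T)]\le\Ex_m\Big[\frac{\one_B}{\delta}\int_0^\delta(M_{T-s}-M_{T+s})\,ds\Big]
 \le\limsup_n\Ex_m[\one_B(M^n_{T-\delta}-M^n_{T+\delta})].
\]
Split the last difference at $T$, and use the strong Markov property with $\one_{\{t\le\delta\}}\le e^{1-t/\delta}$. By \eqref{eq:nu}, the right-hand side is at most
\[
 \sup_n\PR_m\big(\tau^{M^n}<T\le\tau^{M^n}+\delta\big)+e\int u_{1/\delta}\,d\nu .
\]
As $\delta\downarrow0$, the first term vanishes by Lemma \ref{lem:osc}, and the second because $\nu(\Sigma(M))=0$.
\end{proof}

\section{Existence of Markovian equilibria in games with bounded rates}\label{sec:bounded}
On $Z$, two indifferent players can end the game, and neither gains by deviating alone. We therefore first study an \emph{auxiliary game} with a fictitious player $0$ who stops at $\tau_0:=\zeta$. Her functional is $M^0_t:=\one_{\{t<\zeta\}}$. Player $i\ge1$ receives $\Ex_x\Gamma^i(\tau_i,\sigma_i)$, where
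\[
 \sigma_i:=\min\{\tau_j:0\le j\le N,\ j\ne i\}.
\]
Let $\Lambda_n:=\{\lambda\in L^\infty(m):0\le\lambda\le n\}$. This set is convex, and it is compact and metrizable in the weak$^*$ topology. For $\lambda\in\Lambda_n^N$, let $u^\lambda_i(x)$ be the payoff of player $i$ in the auxiliary game when each player $j\ge1$ stops at rate $\lambda_j(X)$. By (L), it does not depend on the chosen versions of the $\lambda_j$.

Bounding the rates is the penalty method familiar from \cite{BF,Bertucci}. The use of the weak$^*$ topology for stationary strategies goes back to \cite{HPRV}.

\begin{lemma}\label{lem:fix}
For every $n$ there is $\lambda\in\Lambda_n^N$ such that, for all $i$ and $m$-a.e.,
\begin{equation}\label{eq:fix}
 \lambda_i=n\ \text{ on }\{u^\lambda_i<g_i\},\qquad\lambda_i=0\ \text{ on }\{u^\lambda_i>g_i\}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\lambda\mapsto u_i^\lambda(x)$ is continuous for each $x$. Let $\lambda^k\to\lambda$ and $h_k:=\lambda^k_j-\lambda_j$. By (L), $U^\beta h_k\to0$ boundedly and pointwise. Hence
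\[
 \Ex_x\Big[\Big(\int_0^\infty e^{-\beta t}h_k(X_t)\,dt\Big)^2\Big]=2U^{2\beta}(h_kU^\beta h_k)(x)\to0 .
\]
Every subsequence has a further one along which the integrals tend to $0$ $\PR_x$-a.s.\ for all $\beta\in\N$ and all $j$. These exponentials span a dense subspace of $L^1(0,\infty)$, so a.s.\ $\int_0^th_k(X_s)\,ds\to0$ for all $t$. Given $X$, the laws of $(\tau_1,\dots,\tau_N)$ on $[0,\infty]^N$ thus converge weakly. The limit is a product of laws without finite atoms, and $\Gamma^i(\tau_i,\sigma_i)$ is a.e.\ continuous with respect to it. Dominated convergence gives $u_i^{\lambda^k}(x)\to u_i^\lambda(x)$.

Let $\Phi(\lambda)$ be the set of all $\lambda'\in\Lambda_n^N$ with $\lambda'_i=n$ a.e.\ on $\{u^\lambda_i<g_i\}$ and $\lambda'_i=0$ a.e.\ on $\{u^\lambda_i>g_i\}$ for all $i$. It is non-empty and convex. The graph of $\Phi$ is closed, because a strict inequality between $u^\lambda_i(x)$ and $g_i(x)$ persists for $\lambda^k$ with large $k$. The Kakutani--Fan--Glicksberg theorem \cite{Glicksberg} provides a fixed point.
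\end{proof}

Fix Borel versions $\lambda^n_1,\dots,\lambda^n_N$ of such a fixed point. Denote the payoffs by $u^n_i$ and the rate functionals by $M^{i,n}$, and put $M^{0,n}:=M^0$.

We need to keep track of what the players would do after the game has ended. Given $X$, let the \emph{signals} of the players $j\ge1$ form independent Poisson processes with intensities $\lambda^n_j(X_t)$. We construct them by thinning Poisson random measures that are independent of $X$. The signals of player $0$ are the times at which $X\in Z$. Let $\tau^n_j(s)$ be the infimum of the signals of $j$ in $(s,\infty)$, and set
\[
 \tau^n_j:=\tau^n_j(0),\qquad\sigma^n_i:=\min_{j\ne i}\tau^n_j,\qquad\hat\sigma^n_i:=\min_{j\ne i}\tau^n_j(\tau^n_i),
\]
where the minima include $j=0$. So $\hat\sigma^n_i$ is the first signal of somebody else after the first signal of $i$, and $u^n_i(x)=\Ex_x\Gamma^i(\tau^n_i,\sigma^n_i)$.

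\begin{lemma}\label{lem:verif}
For every stopping time $\tau$ and every $x$ we have $\Ex_x\Gamma^i(\tau+E_i/n,\sigma^n_i)\le u^n_i(x)$.
\end{lemma}

\begin{proof}
For $t<\zeta$ let
\[
 a_t:=n\one_{\{t>\tau\}},\quad b_t:=\lambda^n_i(X_t),\quad\rho_t:=\sum_{j\ne0,i}\lambda^n_j(X_t),\quad D_t:=e^{-r_it}u^n_i(X_t).
\]
For $t\ge\zeta$ let $a_t=b_t=\rho_t=0$ and $D_t:=F^i_\zeta$. For $c\in\{a,b\}$ put
\[
 S^c_t:=e^{-\int_0^t(c_s+\rho_s)\,ds},\qquad Y^c_t:=S^c_tD_t+\int_0^tS^c_s(c_sG^i_s+\rho_sF^i_s)\,ds .
\]
By the Markov property, $Y^b_t=\Ex_x[\Gamma^i(\tau^n_i,\sigma^n_i)\mid\f_t]$. We pass to a modification of $D$ for which this martingale is c\`adl\`ag. Integration by parts gives
\[
 dY^a_t=\frac{S^a_t}{S^b_t}\,dY^b_t+S^a_t(a_t-b_t)(G^i_t-D_t)\,dt .
\]
The first term defines a martingale, since $S^a/S^b$ has uniformly bounded variation on bounded intervals. The second is non-positive by \eqref{eq:fix} and \eqref{eq:L}. Thus $\Ex_xY^a_t\le u^n_i(x)$. On $\{t<\zeta\}$, the variable $D_t$ is a conditional expectation of values of $F^i$ and $G^i$ at times $\ge t$. So (B) gives $D_t\to F^i_\zeta$ in $L^1(\PR_x)$, and $\Ex_xY^a_t$ converges to the payoff from stopping at rate $a$. This is the payoff from $\tau+E_i/n$.
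\end{proof}

The next lemma says that a player who strictly prefers to be preceded does not signal shortly before somebody else. The function $\varpi$ is defined in Lemma \ref{lem:osc} and satisfies $\varpi(0+)=0$.

\begin{lemma}\label{lem:wait}
Let $i\ge1$.
\begin{enumerate}[(i)]
\item For $\delta>0$ we have $\limsup_n\Ex_m[\Delta^i_{\tau^n_i};\ \hat\sigma^n_i\le\tau^n_i+\delta]\le2\varpi(2\delta)$.
\item For $j\in\{0,\dots,N\}\setminus\{i\}$, $0<q<h$ and $x\in\X$,
\begin{equation}\label{eq:local}
 \Ex_x\Big[\inf_{t\le h}F^i_t-\sup_{t\le h}G^i_t\Big]\le2\,\Ex_x\big[K(M^{i,n}_q+M^{j,n}_{q,h})\big].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau:=\tau^n_i$ and $\hat\sigma:=\hat\sigma^n_i$. By \eqref{eq:fix} and \eqref{eq:L}, $u^n_i(X_\tau)\le g_i(X_\tau)$ a.s.\ on $\{\tau<\infty\}$. The strong Markov property and Lemma \ref{lem:verif}, applied at $X_\tau$ to the constant time $\delta\in(0,\infty]$, give
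\begin{equation}\label{eq:wait}
 \Ex_x\Gamma^i(\tau',\hat\sigma)\le\Ex_xG^i_\tau,\qquad\text{where }\tau':=\tau+\delta+E_i/n .
\end{equation}

(i) Since $\Gamma^i(t,s)=G^i_{t\wedge s}+\Delta^i_s\one_{\{s<t\}}$, we obtain
\[
 \Ex_m[\Delta^i_{\hat\sigma};\ \hat\sigma\le\tau+\delta]\le\Ex_m[G^i_\tau-G^i_{\tau'\wedge\hat\sigma}]\le\varpi(2\delta)+2e^{-n\delta}\,\Ex_mK .
\]
Replacing $\Delta^i_{\hat\sigma}$ by $\Delta^i_\tau$ costs at most $\varpi(\delta)$.

(ii) For $\delta=\infty$, \eqref{eq:wait} reads $\Ex_x[F^i_{\hat\sigma}-G^i_\tau]\le0$. On $\{\tau\le q,\ \tau^n_j(q)\le h\}$, both $\tau$ and $\hat\sigma$ are at most $h$. Given $X$, the complement of this event has probability at most $M^{i,n}_q+M^{j,n}_{q,h}$.
\end{proof}

\section{Existence of equilibria: The general case}\label{sec:limit}
In this section all assumptions of Theorem \ref{thm:main} are in force. By Proposition \ref{prop:comp} and Lemma \ref{lem:stable}, we may pass to a subsequence with two properties. First, for every non-empty $C\subset\{1,\dots,N\}$,
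\[
 \prod_{j\in C}M^{j,n}\rightharpoonup M^C
\]
for an exact functional $M^C$. Second, the times $\tau^n_j(q)$ for rational $q\ge0$, together with $\sigma^n_i$ and $\hat\sigma^n_i$, converge in the sense of Lemma \ref{lem:stable}. We denote the limit law by $Q$ and the limit times by $\tau_j(q)$, $\sigma_i$ and $\hat\sigma_i$. We abbreviate $M^j:=M^{\{j\}}$, $\tau_j:=\tau_j(0)$ and $\tau_C:=\min_{j\in C}\tau_j$. The candidate equilibrium of the auxiliary game is $(M^1,\dots,M^N)$.

For $j\ge1$, the time $\tau_j(q)$ has no atom at any fixed $t\in(q,\infty)$, by \eqref{eq:shift} and \eqref{eq:lip}. So Proposition \ref{prop:comp} gives, for $C'\subset C$,
\begin{equation}\label{eq:laws}
\begin{gathered}
 Q(\tau_j(q)>t\mid X)=M^j_{q,t}\quad(t\ge q),\qquad Q(\tau_C>t\mid X)=M^C_t\quad(t\ge0),\\
 Q(\tau_C>s,\ \tau_{C'}>t\mid X)=M^C_sM^{C'}_{s,t}\quad(0<s<t).
\end{gathered}
\end{equation}
Relations between the times that define closed sets survive in the limit. Thus, $Q$-a.s., $\sigma_i=\min_{j\ne i}\tau_j$, the map $q\mapsto\tau_j(q)\ge q$ is non-decreasing, and for $j\ne i$
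\begin{align}
 &\tau_i<q\ \Longrightarrow\ \hat\sigma_i\le\tau_j(q),\label{eq:r1}\\
 &\hat\sigma_i\wedge\hat\sigma_j\le\tau_i\vee\tau_j\qquad(j\ge1),\label{eq:r2}\\
 &\tau_i(q)>q'\ge q\ \Longrightarrow\ \tau_i(q')=\tau_i(q).\label{eq:r3}
\end{align}
Lemma \ref{lem:wait}(i) gives $\Ex_Q[\Delta^i_{\tau_i};\ \hat\sigma_i<\tau_i+\delta]\le2\varpi(2\delta)$, and hence
\begin{equation}\label{eq:forward}
 Q(\hat\sigma_i\le\tau_i,\ \Delta^i_{\tau_i}>0)=0 .
\end{equation}

\begin{lemma}[no ties]\label{lem:ties}
For distinct $i,j\ge1$,
\[
 Q(\tau_i=\zeta,\ \Delta^i_\zeta>0)=0\qquad\text{and}\qquad Q(\tau_i=\tau_j<\zeta)=0 .
\]
\end{lemma}

\begin{proof}
For $j\ge0$, call $\tau_j$ \emph{persistent} if it is finite and $\tau_j(q)\to\tau_j$ as $q$ decreases strictly to $\tau_j$. By \eqref{eq:r1} and \eqref{eq:forward}, $Q$-a.s.\ for $j\ne i$,
\begin{equation}\label{eq:pers}
 \text{if $\tau_i=\tau_j$ and $\tau_j$ is persistent, then }\Delta^i_{\tau_i}=0 .
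\end{equation}
The points of $Z$ that are not regular for $Z$ form a semipolar set \cite[Section II.3]{BG}. This set is polar by (H), and hence $m$-null. So $\tau_0=\zeta$ is a.s.\ persistent when finite, and the first claim follows.

Now consider the event that $\tau_i=\tau_j=:T<\zeta$. On it, $X_T\notin Z$ a.s., so $\Delta^i_T>0$ or $\Delta^j_T>0$. By symmetry we may restrict to $\Delta^i_T>0$. Let $R_k:=\inf\{t:M^k_t=0\}$, so that $\tau_k\le R_k$. By Proposition \ref{prop:jumps}, the law of $\tau_k$ given $X$ has no atom in $[0,R_k\wedge\zeta)$, and it has an atom at $R_k<\zeta$ only if $X_{R_k}\in\Sigma(M^k)$.

\emph{Case 1: $T=R_j$.} Then $X_{R_j}\in\Sigma(M^j)$ a.s. By exactness and the strong Markov property at $R_j$, we have $M^j_{q,t}\to0$ as $q\downarrow R_j$, for every $t>R_j$. By \eqref{eq:laws}, $\tau_j$ is persistent. So this case is null by \eqref{eq:pers}.

\emph{Case 2: $T=R_i<R_j$.} This is null, since $R_i$ is a function of $X$ and the conditional law of $\tau_j$ has no atom there.

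\emph{Case 3: $T<R_i\wedge R_j$ and (S) holds.} Then $\Delta^j_T>0$ as well. This case is null by \eqref{eq:r2} and \eqref{eq:forward}.

\emph{Case 4: $T<R_i\wedge R_j$ and (R) holds.} As in Case 2, a.s.\ $T>0$ and $X$ is continuous at $T$. We first show that $\tau_i$ is not persistent. Fix a rational $t_*$ and work on $\{M^i_{t_*}>0\}$. There, $\tau_i(q)>q$ a.s.\ for all rational $q<t_*$. For a partition $0=t_0<\dots<t_k=t_*$ with rational points,
\[
 \Ex_Q\big[\#\{l:\tau_i(t_{l-1})\le t_l\}\bigm|X\big]=\sum_l\big(1-M^i_{t_{l-1},t_l}\big)\le-\log M^i_{t_*}<\infty .
\]
By \eqref{eq:r3}, any finitely many distinct values $\tau_i(q)<t_*$ are counted separately once the mesh is small. By Fatou's lemma there are a.s.\ only finitely many such values. Taking $t_*\in(T,R_i)$, we find a rational $t\in(T,\zeta)$ with $\tau_i(q)>t$ for all rational $q>T$.

For rational $t,\eps,\delta>0$, let $O_\delta=O_\delta(t,\eps)$ be the event that $t<\zeta$ and there are rationals $0<a<b<t$ with
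\[
 b-a<\delta,\qquad(f_i-g_i)(X)>\eps\ \text{ on }[a,b],\qquad\tau_i,\tau_j\in(a,b),\qquad\tau_i(b)>t .
\]
Up to a null set, Case 4 is contained in $\bigcup_{t,\eps}\bigcap_\delta O_\delta(t,\eps)$. For a fixed path, $O_\delta$ is an open condition on the times. So $Q(O_\delta)\le\liminf_n\PR_m(O^n_\delta)$, where $O^n_\delta$ is the same event for the $n$-th game.

Define two events in terms of the signals in $[0,t]$ of the $n$-th game.
\begin{itemize}
\item[$A^n_\delta$:] the first signal of $i$ occurs where $f_i-g_i>\eps$, and a signal of $j$ follows within time $\delta$.
\item[$\check A^n_\delta$:] the last signal of $i$ occurs where $f_i-g_i>\eps$, and a signal of $j$ precedes it within time $\delta$.
\end{itemize}
On $O^n_\delta$, the interval $(a,b)$ contains a signal of $j$ and all signals of $i$ in $[0,t]$. This signal of $j$ comes after the first signal of $i$ or before the last one. Hence $O^n_\delta\subset A^n_\delta\cup\check A^n_\delta$ a.s.

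By Lemma \ref{lem:wait}(i), $\lim_{\delta\downarrow0}\limsup_n\PR_m(A^n_\delta)=0$. Write $\PR_m(A^n_\delta\mid X)=\psi^n_\delta((X_s)_{s\le t})$ with $0\le\psi^n_\delta\le1$. The intensities of the signals depend only on the current state, so
\[
 \PR_m(\check A^n_\delta\mid X)=\psi^n_\delta\big((X_{(t-s)-})_{s\le t}\big).
\]
Now (R) gives $\lim_{\delta\downarrow0}\limsup_n\PR_m(\check A^n_\delta,\ t<\zeta)=0$. Therefore $Q(\bigcap_\delta O_\delta)=0$.
\end{proof}

\begin{lemma}[independence]\label{lem:indep}
For every $C$, $\PR_m$-a.s., $M^C_t=\prod_{j\in C}M^j_t$ for all $t<\zeta$.
\end{lemma}

\begin{proof}
Let $C=C'\cup\{j\}$ with $j\notin C'\neq\varnothing$, and put $L:=M^C$, $A:=M^{C'}$ and $B:=M^j$. By induction and right-continuity, it suffices to show $L_t=A_tB_t$ on $\{t<\zeta\}$ for fixed $t>0$.

Divide $[0,t]$ into $2^k$ equal cells $I=(a,b]$, the first of which also contains $0$. For each cell put
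\[
 p_I:=1-A_{a,b},\qquad p'_I:=1-B_{a,b},\qquad q_I:=1-A_{a,b}-B_{a,b}+L_{a,b},
\]
and let $w_I:=L_a$, except that $w_I:=1$ for the first cell. Since $L_{a,b}-A_{a,b}B_{a,b}=q_I-p_Ip'_I$, telescoping the products over the cells gives
\[
 |L_t-A_tB_t|\le\sum_I|w_Iq_I|+\sum_Iw_Ip_Ip'_I .
\]
By \eqref{eq:laws}, $w_Iq_I=Q(\tau_{C'}\in I,\ \tau_j\in I\mid X)$. As $k\to\infty$, the first sum thus tends to $Q(\tau_{C'}=\tau_j\le t\mid X)$, which vanishes on $\{t<\zeta\}$ by Lemma \ref{lem:ties}.

Next, $p_I\vee p'_I\le1-L_{a,b}$ and $w_I(1-L_{a,b})=Q(\tau_C\in I\mid X)$. So the second sum is at most
\[
 \Ex_Q\big[p_{I(\tau_C)}\wedge p'_{I(\tau_C)};\ \tau_C\le t\bigm|X\big],
\]
where $I(s)$ is the cell containing $s$. We give all functionals the value $1$ at time $0-$. Then $L_{\tau_C-}>0$ a.s.\ on $\{\tau_C\le t\}$. For $s\le t<\zeta$ with $L_{s-}>0$, we have $p_{I(s)}\wedge p'_{I(s)}\to0$ unless both $A$ and $B$ jump at $s$. In that case $A_s=B_s=0$ by Proposition \ref{prop:jumps}, so that $Q(\tau_{C'}=\tau_j=s\mid X)=L_{s-}>0$. By Lemma \ref{lem:ties}, a.s.\ there is no such $s$. Hence the second sum tends to $0$ as well.
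\end{proof}

We now let the players randomize independently according to the limit functionals. Put $\bar\tau_j:=\tau^{M^j}$, using $E_j$, and $\bar\tau_0:=\zeta$. With $\bar\sigma_i:=\min_{j\ne i}\bar\tau_j$, define
\[
 v_i(x):=\Ex_x\Gamma^i(\bar\tau_i,\bar\sigma_i),\qquad V_i(x):=\sup_\tau\Ex_x\Gamma^i(\tau,\bar\sigma_i).
\]
By Lemma \ref{lem:simple}, the supremum may be taken over all randomized stopping times of player $i$ or over the countable class of simple stopping times.

\begin{lemma}\label{lem:ae}
For $m$-a.e.\ $x$ and all $i\ge1$ we have $v_i(x)=V_i(x)$ and
\begin{equation}\label{eq:notie}
 \PR_x(\bar\tau_i=\bar\sigma_i,\ \Delta^i_{\bar\tau_i}>0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:laws} and Lemma \ref{lem:indep}, for distinct $s,t\in(0,\zeta)$,
\[
 Q(\tau_i>s,\ \sigma_i>t\mid X)=M^i_s\prod_{j\ne i}M^j_t .
\]
The marginals agree as well. So $(X,\tau_i\wedge\zeta,\sigma_i)$ under $Q$ has the same law as $(X,\bar\tau_i\wedge\zeta,\bar\sigma_i)$ under $\PR_m$. Also $(X,\tau_i)$ and $(X,\bar\tau_i)$ have the same law. Lemma \ref{lem:ties} now yields \eqref{eq:notie} for $\PR_m$. It also shows that $\Gamma^i(\tau_i,\sigma_i)$ a.s.\ equals $G^i_{\tau_i}$ on $\{\tau_i\wedge\zeta<\sigma_i\}$ and $F^i_{\sigma_i}$ otherwise, and likewise for the barred times. So the two payoffs have the same conditional expectation given $X$.

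As a function of $(t,s,G^i_t,F^i_s)$, the payoff $\Gamma^i(t,s)$ is continuous except where $t=s$ and $G^i_t\ne F^i_s$. This exceptional set is $Q$-null at $(\tau_i,\sigma_i)$. Hence, by Lemma \ref{lem:stable}, $\int_Bu^n_i\,dm\to\int_Bv_i\,dm$ for every Borel set $B$.

By (A), we may define the payoff at $t=s$ as the smaller of the two values, which makes it lower semicontinuous. Let $\tau$ be a simple stopping time. Lemmas \ref{lem:verif} and \ref{lem:stable} give
\[
 \int_Bv_i\,dm\ge\liminf_n\Ex_m\big[\one_B(X_0)\Gamma^i(\tau+E_i/n,\sigma^n_i)\big]\ge\Ex_m\big[\one_B(X_0)\Gamma^i(\tau,\bar\sigma_i)\big].
\]
Since $B$ is arbitrary and there are only countably many $\tau$, we conclude that $v_i\ge V_i$ $m$-a.e.
\end{proof}

It remains to remove the exceptional set. The main point is that two stopping regions may accumulate at a common polar point.

\begin{proposition}\label{prop:all}
For all $x\in\X$ and $i\ge1$ we have $v_i(x)=V_i(x)$.
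\end{proposition}

\begin{proof}
Integrate \eqref{eq:local} over Borel sets and use Proposition \ref{prop:comp}. This shows that, for $m$-a.e.\ state, \eqref{eq:local} holds with the limit functionals $M^i$, $M^j$ for all $j\ne i$ and all rational $0<q<h$. Let $\X_0$ be a set of full measure on which this and Lemma \ref{lem:ae} hold. Fix $x\in\X$. By \eqref{eq:L}, we can let $s\downarrow0$ along a sequence with $\PR_x(X_s\in\X_0)=1$. Write $\bar\tau_i(s)$ and $\bar\sigma_i(s)$ for the times restarted at $s$, as in \eqref{eq:restart}.

We first prove \eqref{eq:notie} at $x$. Given $X$, the probability that $\bar\tau_i=\bar\sigma_i=t$ for some fixed $t>s$ is at most the probability that $\bar\tau_i(s)=\bar\sigma_i(s)=t$, by multiplicativity. So \eqref{eq:notie} at $X_s$ takes care of ties at positive times. A tie at time $0$ means that $x\in\Sigma(M^i)\cap\Sigma(M^j)$ for some $j\ne i$, possibly $j=0$. In that case we apply the limit version of \eqref{eq:local} at $X_s$. For $s<q<h/2$ it gives
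\[
 \Ex_x\Big[\inf_{t\le2h}F^i_t-\sup_{t\le2h}G^i_t\Big]\le2e^{\alpha s}\,\Ex_x\big[K(M^i_{s,q}+M^j_{2q,h})\big].
\]
By exactness, the right-hand side vanishes as first $s\downarrow0$ and then $q\downarrow0$. Letting $h\downarrow0$ yields $f_i(x)=g_i(x)$. So \eqref{eq:notie} holds at $x$.

Now let $\tau$ be simple, and let $s$ be smaller than all its values. By the Markov property,
\[
 \Ex_x\Gamma^i(\tau,\bar\sigma_i(s))\le e^{-r_is}\Ex_xV_i(X_s)=e^{-r_is}\Ex_xv_i(X_s)=\Ex_x\Gamma^i(\bar\tau_i(s),\bar\sigma_i(s)).
\]
By \eqref{eq:restart}, the restarted times converge from the right as $s\downarrow0$. So the left-hand side tends to $\Ex_x\Gamma^i(\tau,\bar\sigma_i)$. By \eqref{eq:notie}, the right-hand side tends to $v_i(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\zeta_i:=T_{Z\cap Z_i}\ge\zeta$. Let player $i$ use the functional $M^i_t\one_{\{t<\zeta_i\}}$, that is, the time $\bar\tau_i\wedge\zeta_i$. Since $\zeta=\min_{j\ne k}T_{Z_j\cap Z_k}$, at least two of the $\zeta_j$ equal $\zeta$. Hence the first of the real opponents of player $i$ stops exactly at $\bar\sigma_i$, and the best she can obtain is $V_i$. Her payoff $\Gamma^i(\bar\tau_i\wedge\zeta_i,\bar\sigma_i)$ could differ from $\Gamma^i(\bar\tau_i,\bar\sigma_i)$ only if $\zeta_i=\bar\sigma_i<\bar\tau_i$. But then $X_{\zeta_i}\in Z_i$, so the two agree. She therefore receives $v_i=V_i$. The statement about jumps is Proposition \ref{prop:jumps}.
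\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) Take for $m$ the speed measure plus unit masses at absorbing endpoints. Every point is regular for itself, so semipolar sets are empty. Bounded $1$-excessive functions are continuous except possibly at absorbing endpoints. Before absorption, $X$ is symmetric with respect to the speed measure. So (L), (H) and (R) hold.

(iii), (iv) We use the following facts about a Hunt process associated with a regular Dirichlet form. Semipolar sets are exceptional, and exceptional sets are polar if the resolvent is absolutely continuous. Bounded $1$-excessive functions are quasi-continuous, and in the symmetric case so are all finely continuous Borel functions. A quasi-continuous $u$ satisfies $\lim_{s\uparrow t}u(X_s)=u(X_{t-})$ for all $t>0$ before the lifetime, a.s.\ from quasi-every starting point, and hence by \eqref{eq:L} from every starting point. See \cite[Sections 4.1, 4.2, 4.6]{FOT}, and \cite[Chapters III, IV]{MR} and \cite{Sil} for the non-symmetric case. Since $X_{T-}=X_T$ at predictable times, (H) follows. Symmetry gives (R).

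(ii) Let $D$ be open with compact closure in $\X$. The symmetric diffusion with generator $\frac12\operatorname{div}(\sigma\sigma^\top\nabla)$ has the same diffusion matrix as $X$, a bounded drift on $D$, and an absolutely continuous resolvent. By Girsanov's theorem, from each starting point the two laws are equivalent up to the minimum of a fixed time and the exit time from $D$. So within $D$ the two processes have the same fine topology and the same semipolar sets, polar sets and sets of potential zero. The path property of finely continuous functions and the non-singularity of time reversal concern only null sets, so they transfer too. Letting $D$ increase to $\X$ gives (L), (H) and (R).
\end{proof}

\section{Non-existence of equilibria}\label{sec:counter}
All three examples are Markov chains with bounded payoffs and $r_i=0$. The chain a.s.\ ends in an absorbing state. The set $Z$ consists of the absorbing states, and there $f_i=g_i$ for all $i$, so (B) holds. We write $\partial$ for an absorbing state with zero payoffs. Holding times are exponential, with mean $1$ unless stated otherwise. We put $\eps_k:=200^{-k}$ for $k\ge1$, so that $\sum_k\eps_k=1/199$.

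In each example we suppose that there is a Markov-perfect equilibrium, with payoffs $v=(v_1,\dots,v_N)$, and derive a contradiction. We say that $i$ \emph{never stops at $y$} if, from every starting point, the probability that she is among the first to stop and does so at $y$ is zero. We say that she \emph{surely stops at $y$} if, from $y$, she a.s.\ ends the game before the chain leaves $y$.

\begin{lemma}\label{lem:nec}
The functions $v_i\ge g_i$ are universally measurable. Moreover:
\begin{enumerate}[(i)]
\item If nobody has stopped up to and including a finite stopping time $T$, the conditional expected payoff is $v(X_T)$.
\item With $\sigma_i:=\min_{j\ne i}\tau_j$, we have $v_i(x)\ge\Ex_x[f_i(X_{\sigma_i});\sigma_i\le T]+\Ex_x[v_i(X_T);\sigma_i>T]$.
\item Outside $Z$, the game a.s.\ does not end in a tie. If $y\notin Z$ and $v_i(y)>g_i(y)$, then $i$ never stops at $y$.
\end{enumerate}
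\end{lemma}

\begin{proof}
Measurability and (i) follow from the definition of a multiplicative functional. By Lemma \ref{lem:simple}, there is for each state an $\eps$-optimal simple stopping time, and it can be chosen measurably. Simple stopping times are strictly positive. Waiting until $T$ and then using this time gives (ii). Waiting until $\tau_i$ instead, and comparing with the equilibrium payoff, gives
\[
 \Ex_x[(f_i-g_i)(X_{\tau_i});\ \tau_i=\sigma_i<\infty]+\Ex_x[(v_i-g_i)(X_{\tau_i});\ \tau_i<\sigma_i]\le0 .
\]
Both integrands are non-negative, so both vanish. This implies (iii).
\end{proof}

We use one building block repeatedly. A \emph{neutral} state has $g_j=-100$ and $f_j=100$ for all $j$. A \emph{test for player $i$ with prize $c\in\R^N$} consists of an entry, a middle and an exit state, visited in this order. They are neutral, except that $g_i=c_i$ and $f_j=c_j$ for $j\ne i$ at the middle state. In our examples all $f_j\ge-6$, so a player never stops where her $g_j$ equals $-100$. The payoff $100$ is therefore never collected. Lemma \ref{lem:nec} gives
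\begin{equation}\label{eq:test}
 v(\text{entry})=pc+(1-p)\,v(\text{exit}),\qquad
 p=\begin{cases}1&\text{if }v_i(\text{exit})<c_i,\\0&\text{if }v_i(\text{exit})>c_i,\end{cases}
\end{equation}
where $p\in[0,1]$ is the probability that $i$ stops in the test. Indeed, in the first case $v_i(\text{middle})\ge c_i$ forces her to stop surely. In the second case, waiting for the exit state gives $v_i(\text{middle})>c_i$.

\subsection{No reference measure}
The idea of making a stationary equilibrium incompatible with measurability over a shift is taken from Levy's example for discounted stochastic games \cite{Levy}.

\begin{proof}[Proof of Theorem \ref{thm:counter}(a)]
Let $\vartheta$ be the shift on sequences $z=(z_0,z_1,\dots)\in\{0,1\}^{\N_0}$. For each $z$ there is a neutral state $[z]$. From $[z]$ the chain moves to $\partial$ with probability $3/4$. Otherwise it runs through a test for player $1$ with prize $(-1,16)$, then through a test for player $2$ with prize $(-2,2+z_0)$, and arrives at $[\vartheta z]$.

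The state space consists of $\partial$ and seven copies of $\{0,1\}^{\N_0}$. It is compact, the chain is Feller, and (A) and (S) hold. Every state is holding and the jump times are totally inaccessible, so (H) holds.

Let $w_i(z):=v_i([z])$. Then $w_1\ge-1/2$ and $0\le w_2\le4$. Applying \eqref{eq:test} to both tests gives
\[
 w_2(\vartheta z)<2+z_0\ \Longrightarrow\ w_2(z)=4,\qquad
 w_2(\vartheta z)>2+z_0\ \Longrightarrow\ w_2(z)=\tfrac14w_2(\vartheta z)\le1 .
\]
Let $\mu$ be the fair coin-tossing measure and $B:=\{z:w_2(\vartheta z)=2+z_0\}$. Off $B$, the function $w_2$ takes values in $[0,1]\cup\{4\}$. So $z\in B$ implies $\vartheta z\in B$, and $z_0$ is then determined by $\vartheta z$. Hence $\mu(B)\le\mu(B)/2$, and $B$ is null. For a.e.\ $z$, exactly one of $z$ and $\vartheta z$ therefore lies in $\{w_2=4\}$. This set has measure $1/2$ and is a.e.\ invariant under $\vartheta^2$, which contradicts the ergodicity of $\vartheta^2$.
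\end{proof}

\subsection{A single indifferent player and no reversibility}
The next chain is a variant of Kolmogorov's chain with an instantaneous state \cite{Kol}. Its excursions pass through one-way gates, in which player $1$ can stop just before player $2$. This is the situation that (R) excludes in Lemma \ref{lem:ties}.

\begin{proof}[Proof of Theorem \ref{thm:counter}(b)]
There is a central state $o$ and, for each $k\ge1$, a \emph{gate} $a_k\to a'_k\to b_k$ whose states have mean holding time $2^{-k}$. Per unit of time spent at $o$, the chain enters each gate at rate $1$ and jumps to $\partial$ at rate $1$. From $b_k$ it returns to $o$ with probability $1-\eps_k$. Otherwise it returns to $o$ through a test for player $1$ with prize $(-3/4,-1)$, which is common to all gates. The expected durations of the excursions are summable over $k$, so the chain is obtained by concatenating a Poisson point process of excursions.

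The gate states converge to $o$ as $k\to\infty$, and all states other than $o$ are isolated. From gate $k$, the hitting time of $o$ tends to $0$ in probability as $k\to\infty$. So the chain is Feller on a countable compact space. Counting measure satisfies (L), and every state is regular for itself. From $o$, any infinite set of gate states is hit immediately, so finely continuous functions are continuous. Hence (H) holds.

On $o$ and on the gates let $f_2=5$ and
\[
\begin{array}{c|cccc}
 &o&a_k&a'_k&b_k\\\hline
 g_1&-1&-1-\eps_k&-1-3\eps_k&-1-3\eps_k\\
 f_1&-1&-1&-1&-1-2\eps_k\\
 g_2&1&1-3\eps_k&1-3\eps_k&1-\eps_k-\eps_k^2
\end{array}
\]
Then (A) holds, $Z_1=\{o,\partial\}$ and $Z_2=\{\partial\}$. By waiting until $o$, player $1$ secures $-1-2\eps_k$ in gate $k$, and player $2$ secures $1-2\eps_k$. So within the gates, only player $1$ can stop at $a_k$, only player $2$ at $b_k$, and nobody at $a'_k$.

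\emph{Step 1: the state $o$.} For a randomized stopping time $\rho$, let $\ell(\rho)$ be the expected time spent at $o$ before $\rho$ under $\PR_o$. By the compensation formula, $\ell(\rho)$ is the probability of absorption by time $\rho$. It is also the expected number of entries into any given gate by time $\rho$. Never stopping therefore guarantees
\begin{equation}\label{eq:v1}
 v_1(o)\ge-1+\Big(1-2\sum_k\eps_k\Big)\ell(\tau_2)\ge-1+0.98\,\ell(\tau_2).
\end{equation}
If player $2$ does not stop at once from $o$, then $\ell(\tau_2)>0$, and player $1$ never stops at $o$. Since ties are excluded, player $1$ does not stop at once from $o$ in any case. It also follows that player $2$ expects $v_2(o)$ on arrival at $o$.

\emph{Step 2: the gates.} Let $w:=v_2(o)\in[1,5]$, and let $u\in[-1,5]$ be the value of $v_2$ at the entry of the test. The gain of player $2$ from passing $b_k$ instead of stopping is $\varphi(\eps_k)$, where
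\[
 \varphi(\eps):=(1-\eps)w+\eps u-(1-\eps-\eps^2)=(1-\eps)(w-1)+\eps u+\eps^2 .
\]
If $\varphi(\eps_k)<0$, player $2$ surely stops at $b_k$. Then player $1$ surely stops at $a_k$, because $f_1(b_k)<g_1(a_k)$. If $\varphi(\eps_k)>0$, Lemma \ref{lem:nec} shows that player $2$ never stops at $b_k$. Then $v_1(a'_k)\ge-1$, so $v_1(a_k)\ge-1$, and nobody stops in gate $k$.

\emph{Step 3: $u<0$.} Suppose that $u\ge0$. Then nobody stops in any gate. Player $2$ does not stop at once from $o$, since otherwise \eqref{eq:test} would give $u=-1$. So the game started at $o$ reaches $\partial$ with positive probability, and otherwise pays player $2$ at most $1$. This contradicts $w\ge1$.

\emph{Step 4: conclusion.} If $w=1$, then $\varphi(\eps_k)<0$ for all large $k$. Player $1$ then surely stops at all these $a_k$, and hence at once from $o$, contrary to Step 1. So $w>1$, and nobody stops at $o$. As $u\ne w$, \eqref{eq:test} gives $v_1(o)\le-3/4$.

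The number $n$ of gates with $\varphi(\eps_k)<0$ is finite, and $\varphi$ has at most two zeros. Let $\ell:=\ell(\tau_1\wedge\tau_2)$. The game ends at $\partial$, in one of at most $n+2$ gates, or in the test. So $1\le(n+3.01)\ell$. If $n\ge1$, adding up the payoffs of player $2$ gives
\[
 w-1\ge\Big(4n-1-4\sum_k\eps_k\Big)\ell\ge\frac{4n-1.04}{n+3.01}>\frac12 .
\]
Then $\varphi(\eps_k)>0$ for all $k$, a contradiction. So $n=0$, and \eqref{eq:v1} gives $v_1(o)\ge-1+0.98/3.01>-3/4$, which is again a contradiction.
\end{proof}

\subsection{Irregular excessive functions}
In the last example, two players use the fluctuations of the chain just before a predictable time to decide which of them stops. Independent randomization at that time cannot reproduce this.

\begin{proof}[Proof of Theorem \ref{thm:counter}(c)]
Consider the label chain on $\{0,1,2\}$ that moves from $0$ to a uniformly chosen label, and from $1$ and $2$ to $0$. Its stationary law is $(3/5,1/5,1/5)$. The process $X$ moves as follows.
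\begin{itemize}
\item From a neutral state $s$ it enters a \emph{tower} of states $(k,l)$, $k\ge1$, $l\in\{0,1,2\}$, at level $k=1$ with a stationary label.
\item At level $k$ the mean holding time is $2^{-k}$. With probability $\eps_k$ the process then enters a test $D^-_k$. Otherwise it climbs to level $k+1$, and the label makes one step.
\item If it climbs the whole tower, which takes a finite time, it arrives at a holding state $o$. From there it enters a test $D^+_k$ with probability $\eps_k/8$ for each $k$, and otherwise moves to $\partial$.
\item The $D^\pm_k$ are tests for player $3$ with prizes $(0,0,t^\pm_k)$, where $t^+_k:=1+\frac1{2k}$ and $t^-_k:=1+\frac1{2k+1}$. From the exit of $D^\pm_k$ the process moves with equal probabilities to a neutral state $y$ or to an absorbing state with payoffs $(\pm6,\pm6,0)$.
\item From $y$ it enters with equal probabilities a test for player $1$ or a test for player $2$. Both have the prize $(\frac1{10},\frac1{10},8)$ and lead to $s$.
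\end{itemize}
The states $(k,l)$ converge to $o$, and all states other than $o$ are isolated. On the tower and at $o$ let $(f_1,f_2,f_3)=(1,1,0)$ and $g_3=-100$. Below, $i$ is always $1$ or $2$. Let
\[
 g_i(k,i)=-\eps_k,\qquad g_i(k,l)=-5\eps_k\quad(l\ne i),\qquad g_i(o)=0 .
\]
This is a Hunt process on a countable space, and (A), (L) and (S) hold.

A passage from $s$ leads to a test $D^\pm_k$ with probability less than $0.01$. Hence $|v_i(y)|\le2$ and $v_3(s)<1$. So $v_i$ lies in $[2,4]$ at the exit of $D^+_k$ and in $[-4,-2]$ at the exit of $D^-_k$. In these tests, player $3$ compares $t^\pm_k$ with $\eta:=v_3(y)/2$.

Let $h_i(k)$ and $h_i(o)$ be the expected value of $v_i$ at the first state outside the tower and $o$, starting from level $k$ and from $o$ respectively. These numbers are less than $1$. So Lemma \ref{lem:nec}(ii) and optional sampling give $v_i\ge h_i$ on the tower and at $o$. We have $h_i(o)\ge0$ and $h_i(k)\ge-4.1\eps_k$. In the tower, player $i$ can thus stop only at label $i$.

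\emph{Case 1: $\eta>1$.} Let $j$ be the least index with $\eta\ge t^-_j$. Player $3$ stops in $D^\pm_n$ for $n<j$ and passes for $n>j$. Hence
\[
 h_i(o)\ge\eps_{j+1}/4,\qquad h_i(n)\ge0.99\,h_i(o)-4.1\,\eps_{n\vee j}.
\]
So nobody stops at $o$ or at levels other than $j$ and $j+1$.

Let $k:=j$ if $\eta>t^-_j$, and $k:=j+1$ otherwise. Then player $3$ passes $D^-_k$ and stops in all $D^+_n$ with $n<k$. After $(k,i)$ the next label is $0$, so nobody stops higher up in the tower. By passing $(k,i)$, player $i$ therefore gets
\[
 h_i(k)\le-2\eps_k+\tfrac12\sum_{n\ge k}\eps_n<-\eps_k ,
\]
and so she surely stops there. The label before $(k,i)$, if there is one, is also $0$. Thus the game started at $s$ is ended at level $k$ by each of the two players with probability at least $0.99/5$. It follows that
\[
 v_i(s)\ge\frac{0.99}5-\eps_1-4\sum_n\eps_n>\frac1{10}\qquad(i=1,2).
\]
Both tests after $y$ are then passed. So $\eta=v_3(s)/2<1$, a contradiction.

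\emph{Case 2: $\eta\le1$.} Player $3$ stops in all her tests. So $h_i=0$, and nobody stops in the tower. We claim that $v_1(s)=0$ or $v_2(s)=0$. This is clear if one of the two players never stops at $o$. Otherwise $v_1(o)=v_2(o)=0$, and $v_i(s)$ is the probability that player $3-i$ stops exactly at the time $T$ of arrival at $o$.

Condition on the event that the whole tower is climbed, and let $M$ be the functional of player $1$ or $2$. It equals $1$ at the time $T_n$ at which level $n$ is reached. So $M_T=M_T\circ\theta_{T_n}$ for all $n$. Thus $M_T$ is measurable with respect to the tail field of the labels and holding times. This field is trivial, because the label chain is finite, irreducible and aperiodic and the holding times are independent. So each player stops at $T$ with a deterministic probability. Since ties are excluded, one of these probabilities is zero, which proves the claim.

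By \eqref{eq:test}, one of the two players then surely stops in her test after $y$. Hence $v_3(y)\ge4$ and $\eta\ge2$, a contradiction.
\end{proof}

\section{Discussion}
The existence of Markov-perfect equilibria in the war of attrition does not depend on local times, on continuous paths or on the dimension. Each of our three conditions has a separate role in the proof. A reference measure makes limits of Markovian strategies Markovian. Condition (H) prevents such limits from randomizing at a single instant. Either of (S) and (R) keeps the remaining stops of different players apart.

By Theorem \ref{thm:counter}, none of the three can be deleted from Theorem \ref{thm:main}. They are of course not necessary for every individual game. The most important case we do not settle is that of a diffusion with a finite horizon or time-dependent coefficients. The space-time process satisfies (L) but violates (H), so Propositions \ref{prop:comp} and the results of Section \ref{sec:bounded} apply while Proposition \ref{prop:jumps} does not. We also do not know whether two players suffice in Theorem \ref{thm:counter}(c).

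\appendix
\section{Appendix}
For rational $q$, let $\mathcal A_q$ be the algebra generated by the events $\{X_s\in B\}$ with rational $s\le q$ and $B$ in a fixed countable base of $\X$. A stopping time is \emph{simple} if it takes finitely many values, each a positive rational or $\infty$, and $\{\tau=q\}\in\mathcal A_q$ for finite $q$. There are countably many simple stopping times.

\begin{lemma}\label{lem:simple}
Assume (A) and (B), and let $\sigma$ be a random time such that $(X,\sigma)$ is independent of $E_i$. Then the supremum of $\Ex_x\Gamma^i(\tau,\sigma)$ over all randomized stopping times $\tau$ of player $i$ equals the supremum over all simple stopping times.
\end{lemma}

\begin{proof}
Conditioning on $E_i$ reduces the claim to stopping times $\tau$. Put $\tau_k:=2^{-k}(\lfloor2^k\tau\rfloor+1)$ if $\tau<k$, and $\tau_k:=\infty$ otherwise. By right-continuity and (A), $\liminf_k\Gamma^i(\tau_k,\sigma)\ge\Gamma^i(\tau,\sigma)$. Each event $\{\tau_k=q\}$ agrees $\PR_x$-a.s.\ with an event in $\f^0_q=\sigma(\mathcal A_q)$. So $\tau_k$ agrees with a simple stopping time off a set of arbitrarily small probability. All payoffs are dominated by $K$.
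\end{proof}

The remaining two lemmas are variants of results of Baxter and Chacon \cite{BC} and Meyer \cite{Meyer}. They use the setting of Section \ref{sec:comp}. Suprema over $\tau$ run over all randomized stopping times.

\begin{lemma}\label{lem:osc}
If $T$ is totally inaccessible, then $\sup_\tau\PR_m(\tau<T\le\tau+\delta)\to0$ as $\delta\downarrow0$. Moreover,
\[
 \varpi(\delta):=\max_i\sup_\tau\Ex_m\sup_{s\le\delta}\big(|F^i_{\tau+s}-F^i_\tau|+|G^i_{\tau+s}-G^i_\tau|\big)\to0\quad\text{as }\delta\downarrow0 .
\]
\end{lemma}

\begin{proof}
The compensator $A$ of $\one_{\{T\le t\}}$ is continuous and $\Ex_mA_\infty\le1$. Conditioning on the randomization gives
\[
 \PR_m(\tau<T\le\tau+\delta)=\Ex_m[A_{\tau+\delta}-A_\tau]\le\Ex_m\sup_t(A_{t+\delta}-A_t)\to0 .
\]
Let $Y$ be $F^i$ or $G^i$, and let $\eps>0$. The process $Y$ is c\`adl\`ag and converges at infinity, so it has finitely many jumps larger than $\eps$. They occur at jump times of $X$, which are totally inaccessible. By the first part, the probability that $(\tau,\tau+\delta]$ contains such a jump tends to $0$ uniformly in $\tau$. The largest oscillation of $Y$ over intervals $[t,t+\delta]$ with no such jump in $(t,t+\delta]$ has upper limit at most $2\eps$ as $\delta\downarrow0$. Since $K$ is integrable, the claim follows.
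\end{proof}

\begin{lemma}[Portmanteau theorem for stopped payoffs]\label{lem:stable}
For each $n$, let $(\tau^n_l)_{l\in\N}$ be randomized stopping times on a common probability space, and put $\xi^n:=(\tau^n_l,F^i_{\tau^n_l},G^i_{\tau^n_l})_{l,i}$. There are a subsequence and a probability measure $Q$ on $\Omega\times[0,\infty]^\N$ with first marginal $\PR_m$ such that the following holds. Let $\xi$ be built in the same way from the coordinates $\tau_l$. Then
\[
 \Ex_Q\psi(X,\xi)\le\liminf_n\Ex_m\psi(X,\xi^n)
\]
for every measurable $\psi$ that is lower semicontinuous in its second argument and satisfies $|\psi(X,\xi^n)|,|\psi(X,\xi)|\le c(1+K)$ for a constant $c$. If instead $\psi(X,\cdot)$ is $Q$-a.s.\ continuous at $\xi$, the expectations converge.
\end{lemma}

\begin{proof}
Both conclusions hold whenever $\xi^n$ converges stably to $\xi$, that is, whenever $\Ex_m[H\varphi(\xi^n)]\to\Ex_Q[H\varphi(\xi)]$ for all bounded measurable $H=H(X)$ and bounded continuous $\varphi$, see \cite{JM}. Since $[0,\infty]^\N$ is compact, the times converge stably along a subsequence. This defines $Q$.

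For $Y=F^i$ or $G^i$, the process $Y^h_t:=h^{-1}\int_0^hY_{t+s}\,ds$ is continuous on $[0,\infty]$. So the values $Y^h_{\tau^n_l}$ converge stably together with the times. Finally, $\Ex_m|Y^h_{\tau^n_l}-Y_{\tau^n_l}|\le\varpi(h)$ for all $n$, and $Y^h_{\tau_l}\to Y_{\tau_l}$ as $h\downarrow0$ by right-continuity. Testing with bounded Lipschitz functions of finitely many coordinates shows that $\xi^n\to\xi$ stably.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BC} J.~R. Baxter and R.~V. Chacon. Compactness of stopping times. \emph{Z. Wahrsch. Verw. Gebiete}, 40:169--181, 1977.
\bibitem{BDM} J.~R. Baxter, G.~Dal Maso, and U.~Mosco. Stopping times and $\Gamma$-convergence. \emph{Trans. Amer. Math. Soc.}, 303:1--38, 1987.
\bibitem{BN} J.~R. Baxter and M.~Nielsen Hernandez. Stopping time convergence for processes associated with Dirichlet forms. arXiv:1705.09876, 2017.
\bibitem{BF} A.~Bensoussan and A.~Friedman. Nonzero-sum stochastic differential games with stopping times and free boundary problems. \emph{Trans. Amer. Math. Soc.}, 231:275--327, 1977.
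\bibitem{Bertucci} C.~Bertucci. Optimal stopping in mean field games, an obstacle problem approach. arXiv:1704.06553, 2017.
\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor. \emph{Markov Processes and Potential Theory}. Academic Press, 1968.
\bibitem{CL} P.~Cattiaux and J.-P. Lepeltier. Existence of a quasi-Markov Nash equilibrium for non-zero sum Markov stopping games. \emph{Stochastics Stochastics Rep.}, 30:85--103, 1990.
\bibitem{ChL} S.~Christensen and K.~Lindensj\"o. General Markovian randomized equilibrium existence and construction in zero-sum Dynkin games for diffusions. arXiv:2412.09087, 2024.
\bibitem{CLN} S.~Christensen, K.~Lindensj\"o, and B.~A. Neumann. Markovian randomized equilibria for general Markovian Dynkin games in discrete time. arXiv:2307.13413, 2023.
\bibitem{CO} S.~Christensen and F.~Oli\'u. Symmetric multiplayer preemption games for diffusions with absolutely continuous and singular stopping. arXiv:2612.01589, 2026.
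\bibitem{CS} S.~Christensen and B.~Schultz. On the existence of Markovian randomized equilibria in Dynkin games of war-of-attrition-type. arXiv:2406.09820, 2024.
\bibitem{DGM22} J.-P. D\'ecamps, F.~Gensbittel, and T.~Mariotti. Mixed-strategy equilibria in the war of attrition under uncertainty. arXiv:2210.08848, 2022.
\bibitem{DGM26} J.-P. D\'ecamps, F.~Gensbittel, and T.~Mariotti. Mixed Markov-perfect equilibria in the continuous-time war of attrition. \emph{Ann. Appl. Probab.}, 36(2):1769--1814, 2026.
\bibitem{FOT} M.~Fukushima, Y.~Oshima, and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. De Gruyter, second edition, 2011.
\bibitem{Glicksberg} I.~L. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proc. Amer. Math. Soc.}, 3:170--174, 1952.
\bibitem{HZ} S.~Hamad\`ene and J.~Zhang. The continuous time nonzero-sum Dynkin game problem and application in game options. \emph{SIAM J. Control Optim.}, 48:3659--3669, 2010.
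\bibitem{HPRV} C.~J. Himmelberg, T.~Parthasarathy, T.~E.~S. Raghavan, and F.~S. Van Vleck. Existence of $p$-equilibrium and optimal stationary strategies in stochastic games. \emph{Proc. Amer. Math. Soc.}, 60:245--251, 1976.
\bibitem{JM} J.~Jacod and J.~M\'emin. Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e. \emph{S\'eminaire de Probabilit\'es}, XV:529--546, 1981.
\bibitem{Kol} A.~N. Kolmogorov. On the differentiability of the transition probabilities in stationary Markov processes with a denumerable number of states (in Russian). \emph{Moskov. Gos. Univ. Uchenye Zapiski Mat.}, 148:53--59, 1951.
\bibitem{Levy} Y.~Levy. Discounted stochastic games with no stationary Nash equilibrium: two examples. \emph{Econometrica}, 81:1973--2007, 2013.
\bibitem{MR} Z.-M. Ma and M.~R\"ockner. \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}. Springer, 1992.
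\bibitem{Meyer} P.-A. Meyer. Convergence faible et compacit\'e des temps d'arr\^et d'apr\`es Baxter et Chacon. \emph{S\'eminaire de Probabilit\'es}, XII:411--423, 1978.
\bibitem{Nagai} H.~Nagai. Non zero-sum stopping games of symmetric Markov processes. \emph{Probab. Theory Related Fields}, 75:487--497, 1987.
\bibitem{Sil} M.~L. Silverstein. The sector condition implies that semipolar sets are quasi-polar. \emph{Z. Wahrsch. Verw. Gebiete}, 41:13--33, 1977.
\bibitem{Walsh} J.~B. Walsh. The perfection of multiplicative functionals. \emph{S\'eminaire de Probabilit\'es}, VI:233--242, 1972.
\end{thebibliography}

\end{document}
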